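\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\Gmu}{G_\mu}
\newcommand{\gv}{\,\mathrm{GeV}}
\newcommand{\tv}{\,\mathrm{TeV}}
\newcommand{\sm}{\mathrm{SM}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{HIGGS MASS PREDICTION\\ FOR ANY NUMBER OF MIXED SCALARS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The indirect determination of the Higgs mass is extended to models in which
the Higgs field mixes with any number of singlets. The fermionic two-loop
corrections to $M_W$ and to the effective mixing angle are derived for these
models, to all orders in QCD. They equal a weighted average of standard model
results plus a one-dimensional integral. For masses between 10 GeV and 1 TeV,
present data then bound the geometric mean of the scalar masses by 147 GeV at
95\% C.L. This is the same bound as for a single Higgs boson.
\end{abstract}

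\section{Introduction}

Precision data located the Higgs boson long before it was produced. In 1996
they gave $M_H=146^{+112}_{-68}$ GeV and $M_H<364$ GeV at 95\% C.L.\
\cite{hollik}. The latest global fit gives $112^{+19}_{-17}$ GeV
\cite{gfitter}, to be compared with the measured $m_h=125.13$ GeV. This
accuracy rests on two-loop calculations \cite{fhww,mw,seff,dfgru}, which have
recently been extended to $O(\alpha^2\alpha_s)$ for $M_W$ \cite{dfgu}.

All these results assume a single Higgs boson. If the Higgs field mixes with
singlets, it is shared among states of masses $m_i$ with weights $w_i$, where
$\sum_i w_i=1$. The observed boson is only one of them, and the fit again
predicts something unknown. For this case the theory is less advanced.
The one-loop corrections are weighted sums of the standard ones
\cite{dawson,lvr}. On this basis it has long been argued that an average scalar
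mass obeys the standard bound, then 200--250 GeV \cite{gunion}.
The $\Gmu^2m_t^4$ term was estimated in ref.\ \cite{lvr}, but the current
prediction of $M_W$ with singlet mixing is of one-loop order \cite{dss}, and
ref.\ \cite{gfitter} treats reduced Higgs couplings by leading logarithms.
Two-loop oblique corrections are known for a singlet that does not mix
\cite{hms}.

Here the fermionic two-loop terms, with all their QCD corrections, are obtained
for arbitrary masses, mixings and number of singlets. To our knowledge they
were not known even for one singlet. They are then used to remove the assumption of a
single Higgs boson from the mass bound. Purely bosonic two-loop terms are not
calculated; they are discussed in section 2.4.

\section{Theoretical basis}

\subsection{Radiative corrections}

The standard model is supplemented by real gauge singlets $S_a$ with an
arbitrary renormalizable potential. The inputs are
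$\alpha,\Gmu,M_Z,m_t,\Delta\alpha,\alpha_s$ and the scalar parameters. Yukawa
couplings other than that of the top quark are neglected. Let $O$ stand for
$-M_W$ or for the effective leptonic mixing angle $s_\ell^2$, and let
$O_\sm(m)$ be its standard model value for $M_H=m$. We shall show that
\begin{align}
 O&=\sum_i w_i\,O_\sm(m_i)+\sum_{i<j}w_iw_j\,r_{ij}, \label{main}\\
 r_{ij}&=\int_0^\infty\! dt\,\sigma_O(t)
 \left[\frac1{t+m_i^2}-\frac1{t+m_j^2}\right]
 \left[Y(t,m_j^2)-Y(t,m_i^2)\right], \label{rij}\\
 Y(t,s)&=\frac{\re\Sigma(s)-\Sigma(-t)}{s+t}. \label{Y}
\end{align}
Here $\Sigma$ is the top-loop self-energy of a standard Higgs boson, including
QCD corrections, and $\sigma_O$ is an algebraic function given in section 2.3.
Eq.\ (\ref{main}) holds for all terms of order $\alpha\alpha_s^k$, and for all
terms of order $\alpha^2\alpha_s^k$ that contain a closed fermion loop, for
every $k\ge0$.

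We write the doublet in the non-linear form $\Phi=U\,(0,v+h)^T/\sqrt2$, with the
Goldstone fields in the $SU(2)$ matrix $U$, and expand around the exact vacuum
expectation values, so that tadpoles cancel \cite{dr}. The gauge-fixing term is
taken independent of $h$. Below, ``scalar'' means $h$ or $S_a$. Outside the
potential, the scalars interact only through
\begin{equation}
 \tfrac14(v+h)^2\,\mathrm{tr}\,(D_\mu U^\dagger D^\mu U) \label{vert}
\end{equation}
and through the top Yukawa term, which is linear in $h$. The bare tree-level
propagator of $h$ is $iD_0(k^2)$, with
$D_0=\sum_i w_{0i}/(k^2-m_{0i}^2)$ and $\sum_i w_{0i}=1$.

Call a \emph{blob} either a closed lepton loop or a set of closed quark loops
together with the gluons attached to them, and shrink each blob to a point.
A diagram with $n$ blobs and $b$ remaining loops is of relative order
$\alpha^{b+n}$, whatever the number of gluons. The terms to be treated are those
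with $b\le1$ and $b+n\le2$. The quantities $\alpha$, $\Gmu$, $M_W$, $M_Z$ and
$s_\ell^2$ all follow from amplitudes with two open lepton lines. Their diagrams
have three properties.

\begin{itemize}
\item
\emph{Every scalar line lies on the loop.} Cutting any other scalar line would
split the diagram. If one part has no lepton line, it is a tadpole. Otherwise
the scalar couples to an on-shell massless lepton pair, and this vertex vanishes
by chirality and the Dirac equation. A cubic or quartic vertex of the potential
would have a leg off the loop, so no such vertex occurs. The scalar sector thus
enters only through $D_0$, and not at all for $b=0$.

\item
\emph{There are at most two scalar lines.} Call a boson line that leaves the
loop a branch. Each branch must lead to its own open lepton line, since it
would otherwise end in a tadpole. Hence there are at most two branches. The
trace in (\ref{vert}) is at least quadratic in the fields. A vertex from
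(\ref{vert}) with one scalar leg therefore has at least one branch, and a vertex
with two scalar legs has at least two. Such vertices absorb at most two ends of
scalar lines in total. The blob, if it lies on the loop, absorbs at most two
more.

\item
\emph{Two scalar lines occur only as a self-energy insertion.} Four ends
require that both branches are used by vertices from (\ref{vert}). The blob
then has two scalar legs and no others. The diagram is a one-loop diagram whose
only scalar propagator is replaced by $-D_0\Sigma D_0$. The sign is fixed by
writing the full propagator as $i/(D_0^{-1}+\Sigma)$.
\end{itemize}

The relations of $m_t$ and $\alpha_s$ to their bare values are needed only to
first electroweak order, where there is at most one scalar line. We now
eliminate the bare parameters in favour of the inputs, and write
$D_0=D+\delta D$ with
\[
 D=\sum_i w_iD_i,\qquad D_i=\frac1{k^2-m_i^2}.
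\]
The index $b$ adds in products. A product of two scalar-dependent corrections
has $b\ge2$ and is not among our terms. For the same reason only the
fermion-loop part of $\delta D$ is needed. In dimensional regularization we
therefore have
\begin{equation}
 O=C+\Lambda[D]+\Lambda_1[\delta D-D\Sigma D]. \label{lin}
\end{equation}
The constant $C$ and the linear functionals $\Lambda,\Lambda_1$ do not depend
on the scalar sector, and $\Lambda_1$ is the one-loop part of $\Lambda$.

\subsection{The scalar masses and mixings}

Let $\Sigma_i=\re\Sigma(m_i^2)$. We take the $m_i$ to be pole masses, first
assumed distinct, and define the $w_i$ by the usual symmetric on-shell
counterterm for mixing angles \cite{mixing}:
\begin{equation}
 \delta m_i^2=w_i\Sigma_i,\qquad
 \delta w_i=w_i\sum_{j\ne i}w_j\,\frac{\Sigma_i+\Sigma_j}{m_i^2-m_j^2}.
 \label{ct}
\end{equation}
Since $\sum_i\delta w_i=0$, the weights remain normalized. We have
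$\delta D=\sum_i(\delta w_iD_i+w_i^2\Sigma_iD_i^2)$.

Eq.\ (\ref{lin}) also holds for the standard model with $M_H=m_i$, where
$D=D_i$ and $\delta D=\Sigma_iD_i^2$. Multiply this case by $w_i$, sum over $i$
and subtract from (\ref{lin}). Then $C$ and $\Lambda$ cancel, and
\begin{equation}
 O-\sum_iw_iO_\sm(m_i)=\Lambda_1[P],
\end{equation}
\[
 P=\Sigma(k^2)\Big(\sum_iw_iD_i^2-D^2\Big)
   -\sum_iw_i(1-w_i)\Sigma_iD_i^2+\sum_i\delta w_iD_i .
\]
Let $L_{ij}(k^2)$ be the linear function that equals $\Sigma_i$ at $m_i^2$ and
$\Sigma_j$ at $m_j^2$. There are two elementary identities,
\begin{align*}
 \sum_iw_iD_i^2-D^2&=\sum_{i<j}w_iw_j(D_i-D_j)^2,\\
 L_{ij}\,(D_i-D_j)^2&=\Sigma_iD_i^2+\Sigma_jD_j^2
   -\frac{\Sigma_i+\Sigma_j}{m_i^2-m_j^2}\,(D_i-D_j).
\end{align*}
The second is a partial fraction decomposition. With (\ref{ct}) they give
\begin{equation}
 P=\sum_{i<j}w_iw_j\,(D_i-D_j)^2\,\big[\Sigma(k^2)-L_{ij}(k^2)\big]. \label{P}
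\end{equation}
The divergence of $\Sigma$ is linear in $k^2$ and cancels in the bracket.
Moreover $P$ falls like $k^{-6}$ up to logarithms. The loop integrals in
$\Lambda_1[P]$ thus converge in four dimensions.

These integrals are $W$ and $Z$ self-energies at $q^2=0$ or $q^2=M_V^2$. In the
rest frame of $q$, the positive-energy pole of the vector propagator lies at
$k_0=\sqrt{\mathbf k^2+M_V^2}-q_0\ge0$. The scalar momentum $k$ can therefore be
Wick rotated. After the angular integration,
\begin{equation}
 \Lambda_1[P]=\int_0^\infty dt\,\sigma_O(t)\,P(-t). \label{ker}
\end{equation}
At $k^2=-t$ the bracket in (\ref{P}) equals
\[
 \frac{(t+m_i^2)(t+m_j^2)}{m_j^2-m_i^2}\,\big[Y(t,m_j^2)-Y(t,m_i^2)\big].
\]
This proves Eqs.\ (\ref{main})--(\ref{Y}). The result extends to equal masses
by continuity.

\subsection{The $W$ mass and the effective mixing angle}

The kernel is fixed by the one-loop Higgs mass dependence $f_O(M_H^2)$ of $O$ in
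the standard model. Applied to a difference of propagators, (\ref{ker}) reads
\begin{equation}
 f_O(s)-f_O(s')=\int_0^\infty dt\,\sigma_O(t)
 \left[\frac1{t+s'}-\frac1{t+s}\right], \label{f}
\end{equation}
so that $\pi\sigma_O(t)=\mathrm{Im}\,f_O(-t+i0)$.

The Higgs-dependent parts of the self-energies are \cite{oneloop}
\[
 \Sigma_V(q^2)=a_V\left[M_V^2B_0-B_{00}+\tfrac14A_0\right],\qquad
 a_W=c_W^2a_Z=a\equiv\frac{\Gmu M_W^2}{2\sqrt2\,\pi^2},
\]
with $c_W=M_W/M_Z$. Up to polynomials,
\[
 B_0=-\int_0^1\!dy\,\ln\Delta,\qquad
 B_{00}=-\tfrac12\int_0^1\!dy\,\Delta\ln\Delta,\qquad A_0=-s\ln s,
\]
where $s=M_H^2$ and $\Delta=yM_V^2+(1-y)s-y(1-y)q^2$.

Put $s=-t+i0$ and $\tau_V=t/M_V^2$. Then $\Delta$ is negative on an interval
$0<y<y_0$, and
\[
 \frac{\mathrm{Im}\,\Sigma_V}{\pi a_VM_V^2}
 =-y_0+\frac1{2M_V^2}\int_0^{y_0}\!dy\,\Delta+\frac{\tau_V}4 .
\]
For $q^2=0$ one has $y_0=\tau_V/(1+\tau_V)$, and the right side is
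$-\frac34y_0$. For $q^2=M_V^2$ one has $y_0=y_V$, and the right side is $-p_V$,
where
\begin{equation}
 \frac{y_V^2}{1-y_V}=\tau_V,\qquad p_V=p(y_V),\qquad
 p(y)=y-\frac{y^2}4+\frac{y^3}{12}.
\end{equation}
The observables depend on the self-energies through \cite{oneloop}
\[
 \Delta\kappa=\frac{c_W^2}{s_W^2}
 \left[\frac{\Sigma_Z(M_Z^2)}{M_Z^2}-\frac{\Sigma_W(M_W^2)}{M_W^2}\right],
 \qquad
 \Delta r=\frac{\Sigma_W(0)-\Sigma_W(M_W^2)}{M_W^2}-\Delta\kappa .
\]
With $\xi=s_W^2/(c_W^2-s_W^2)$, the shifts are
$-\delta M_W=\frac12M_W\xi\,\Delta r$ and
$\delta s_\ell^2=\xi c_W^2\Delta r+s_W^2\Delta\kappa$. Hence
\begin{align}
 \sigma_{-M_W}&=\frac{M_W\,\xi\,a}{2}
 \left[\frac{p_Z-(c_W^2-s_W^2)\,p_W}{s_W^2}
       -\frac34\,\frac{\tau_W}{1+\tau_W}\right], \label{sw}\\
 \sigma_{s_\ell^2}&=\xi\,a
 \left[p_Z-\frac34\,c_W^2\,\frac{\tau_W}{1+\tau_W}\right]. \label{ss}
\end{align}

As a check, one can compute the changes of $\Delta r$ and $\Delta\kappa$ between
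$M_H=100$ and 200 GeV from these kernels, with $a=\alpha/(4\pi s_W^2)$ and the
masses used in refs.\ \cite{mw,seff}. A four-point Gauss rule in $y$, evaluated
by hand, gives $23.9\times10^{-4}$ and $-19.3\times10^{-4}$. The tables of those
papers give $23.94\times10^{-4}$ and $-19.34\times10^{-4}$.

\paragraph{\it Bounds on the kernels:}
Both kernels satisfy
\begin{equation}
 0\le\sigma_O(t)\le\sigma_O(\infty). \label{sb}
\end{equation}
At $t=\infty$ the brackets in (\ref{sw}) and (\ref{ss}) equal $\frac{11}{12}$
and $\frac56-\frac34c_W^2$, the familiar coefficients of $\ln M_H^2$.

For the lower bound, note that $p\ge\frac56y$ and
$\tau/(1+\tau)=y^2/(1-y+y^2)\le y$. Since
$c_W^2\tau_W/(1+\tau_W)\le\tau_Z/(1+\tau_Z)$, the bracket in (\ref{ss}) is
non-negative. Next, $p/\sqrt\tau=\sqrt{1-y}\;p/y$ decreases with $y$, so that
$p_Z\ge c_Wp_W$. The first term of the bracket in (\ref{sw}) is then at least
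$p_W(1+2c_W)/(1+c_W)\ge p_W$, which exceeds the second term.

For the upper bound, $p'\ge\frac34$ gives $p\le\frac56-\frac34(1-y)$. In
(\ref{sw}) the first term is at most $2p_W$, because $p_Z\le p_W$, and
$1/(1+\tau_W)\le\frac43(1-y_W)$. In (\ref{ss}) we use
\[
 \frac{c_W^2}{1+\tau_W}=\frac{c_W^4\,(1-y_Z)}{c_W^2(1-y_Z)+y_Z^2}
 \le\frac{c_W^2\,(1-y_Z)}{1-c_W^2/4}\le1-y_Z ,
\]
which holds for $c_W^2\le4/5$. This establishes (\ref{sb}).

\subsection{Accuracy of the predictions}

\paragraph{\it The remainder:}
At lowest order in $\alpha_s$ one has $\re\Sigma(s)=6x_t\,s\,\varphi(s)$, up to
a linear function that drops out of (\ref{rij}). Here
\begin{equation}
 x_t=\frac{\Gmu m_t^2}{8\pi^2\sqrt2},\qquad
 \varphi(s)=-\frac23+s\;{\rm P}\!\!\int_{4m_t^2}^\infty
 \frac{ds'\,\beta(s')^3}{s'(s'-s)},\qquad \beta(s)^2=1-\frac{4m_t^2}{s}.
 \label{phi}
\end{equation}
We use $m_t=172.52$ GeV, so that $6x_t=0.01865$.

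Below threshold $\varphi$ increases, as (\ref{phi}) shows. Above threshold
$\varphi=2\beta^2-2\beta^3\,\mathrm{artanh}\,\beta$, which is concave in
$\beta^2$ by its power series. At $\sqrt s=2.5\,m_t$ its slope in $\beta^2$ is
still $+0.19$. It reaches a maximum of $0.423$ and falls to $-1.092$ at
$\sqrt s=1$ TeV. The function
\[
 K(s)=\max_{0\le s'\le s}\varphi(s')-\varphi(s)
\]
thus vanishes for $\sqrt s\le2.5\,m_t$ and stays below $1.52$ up to 1 TeV.

Fix $t$ and put $\eta(s)=s/(s+t)$. Then
\[
 \frac{Y(t,s)}{6x_t}=\varphi(-t)+J(s),\qquad
 J(s)=\eta(s)\,[\varphi(s)-\varphi(-t)].
\]
Let $s_1<s_2$. If $\varphi(s_1)\ge\varphi(-t)$, then $\eta(s_1)\le\eta(s_2)$
gives
\[
 J(s_2)-J(s_1)\ge\eta(s_2)\,[\varphi(s_2)-\varphi(s_1)].
\]
Otherwise $J(s_1)<0$, and $\varphi(-t)\le\varphi(0)$ gives
\[
 J(s_2)-J(s_1)\ge\eta(s_2)\,[\varphi(s_2)-\varphi(0)].
\]
In both cases the difference is at least $-K(s_2)$.

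For an upper bound up to 1 TeV, use
$\varphi(0)-\varphi(-t)\le\ln(1+t/4m_t^2)$. This gives $J\ge-0.43$ and
\[
 J\le1.09+\max_{z>0}\frac{8.4\,\ln(1+z)}{8.4+z}\le2.23 .
\]
Since $\sigma_O\ge0$, comparison of (\ref{rij}) with (\ref{f}) yields, for
$m_i<m_j\le1$ TeV,
\begin{equation}
 -6x_t\,K(m_j^2)\;\le\;\frac{r_{ij}}{f_O(m_j^2)-f_O(m_i^2)}\;\le\;0.05 .
 \label{rb}
\end{equation}
The left side is never below $-0.029$. The remainder is thus at most 5\% of the
one-loop difference, and it is non-negative if both masses are below
$2.5\,m_t$.

\paragraph{\it A check for a heavy singlet:}
Let $m_j\gg m_t\sim m_i$. The region $m_t^2\ll t\ll m_j^2$ of (\ref{rij}) gives
\[
 r_{ij}\simeq-3x_t\,\sigma_O(\infty)\,\ln^2(m_j^2/m_t^2).
\]
For small $w_j$ this can be compared with the effective theory, in which
$w_j=-2C_{H\Box}v^2$. The top loop rescales $C_{H\Box}$ and $v^2$ at the rates
$12x_t$ and $-6x_t$ per unit of $\ln\mu^2$ \cite{jmt}. The mixing at scale $\mu$
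is then $w_j[1-6x_t\ln(m_j^2/\mu^2)]$. Integrating the correction against
$\sigma_O(\infty)\,d\ln\mu^2$ reproduces $w_jr_{ij}$.

\paragraph{\it Terms not included:}
Eq.\ (\ref{main}) does not cover the two-loop terms without fermion loops, nor
terms of order $\alpha^3$. In section 3 they enter only through the average of
their standard model values, as far as the fit formulae contain them. QCD
corrections are kept in $O_\sm$ but dropped in the small term $r_{ij}$.

The standard model indicates the sizes involved. Between $M_H=100$ GeV and
1 TeV, the contributions to $10^4\,\Delta r$ change by $92.9$ at one loop, by
$3.8$ for the fermionic two-loop term, by $-3.8$ for the $\Gmu^2m_t^4\alpha_s$
term and by $-1.1$ for the bosonic two-loop term \cite{mw}. The second and third
of these are now under control in the presence of mixing. The last number is
only a guide to what is missing. The bosonic terms depend on the scalar
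self-couplings and can be larger when these are large (see ref.\ \cite{hms} for
the unmixed case).

\section{Precision data and virtual Higgs bosons}

Almost all the information on $M_H$ is carried by the combination
\begin{equation}
 X=-\frac{M_W}{\rm MeV}+0.35\times10^5\,s_\ell^2+{\rm const}.
\end{equation}
The relative weight is close to the one that minimizes the error on $M_H$. The
constant is chosen so that $X=0$ in the standard model with $M_H=100$ GeV.

The inputs are listed in table 1. They are those of ref.\ \cite{gfitter}, whose
$M_W$ average excludes the CDF result. For $s_\ell^2$ we have averaged
$0.23150(16)$ from LEP and SLD with $0.23149(21)$ from hadron colliders.

\begin{table}[htb]\centering
\caption{Inputs \cite{gfitter} and their contributions to the error of $X$,
from the formulae of refs.\ \cite{mw,dfgru}.}
\medskip
\begin{tabular}{l|c|c}
\hline\hline
quantity & value & $\delta X$\\
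\hline
$M_W$ (GeV) & $80.3625\pm0.0077$ & 7.7\\
$s_\ell^2$ & $0.231496\pm0.000127$ & 4.5\\
$m_t$ (GeV) & $172.52\pm0.60$ & 4.2\\
$M_Z$ (GeV) & $91.1879\pm0.0020$ & 3.0\\
$(\Delta\alpha)_{had}$ & $0.02758\pm0.00010$ & 3.0\\
$\alpha_s(M_Z^2)$ & $0.1177\pm0.0009$ & 0.7\\
theory, $M_W$ & $\pm4$ MeV & 4.0\\
theory, $s_\ell^2$ & $\pm4.3\times10^{-5}$ & 1.5\\
\hline
total & & 11.6\\
\hline\hline
\end{tabular}
\end{table}

The Higgs mass dependence is taken from the fit formulae of ref.\ \cite{mw}
(its Eqs.\ (6)--(8)) and ref.\ \cite{seff} (its Eqs.\ (3)--(5)). Between 10 GeV
and 1 TeV they reproduce the full calculations to 0.5 MeV and
$4.5\times10^{-6}$. With $l=\ln(m/100\gv)$ they give $X_\sm=F(m)$, where
\begin{equation}
 F(m)=70.78\,l+9.656\,l^2+0.047\,l^4-0.225\,(e^{2l}-1)+0.021\,(e^l-1).
 \label{F}
\end{equation}
At $m_h$ one has $F=16.2$. The predictions there are $M_W=80.3559$ GeV
\cite{mw} and $s_\ell^2=0.231505$ \cite{dfgru}. The measured value of $X$ is
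therefore
\begin{equation}
 X=9.3\pm11.6,\qquad X<28.4\quad(95\%\ {\rm C.L.,\ one\mbox{-}sided}).
 \label{Xexp}
\end{equation}
For a single Higgs boson this means $M_H=114^{+19}_{-17}$ GeV, in agreement with
the full fit \cite{gfitter}, and $M_H<147$ GeV.

\paragraph{\it Mass range for a general spectrum:}
Let all masses lie between 10 GeV and 1 TeV, ordered so that $m_i<m_j$ for
$i<j$. Define the geometric mean mass by
\begin{equation}
 \ln\overline M=\sum_iw_i\ln m_i .
\end{equation}
We show that (\ref{main}), with (\ref{F}) and (\ref{phi}), implies
\begin{equation}
 X\;\ge\;F\big(\min(\overline M,\,160\gv)\big) \label{jensen}
\end{equation}
for every number of states and all weights.

The kernel of $X$ has $\sigma_X(\infty)=40.1+0.35\times27.3=49.7$. By (\ref{f})
and (\ref{sb}),
\[
 0\le f_X(m_j^2)-f_X(m_i^2)\le2\sigma_X(\infty)\ln(m_j/m_i).
\]
Eq.\ (\ref{rb}) then gives
\begin{equation}
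 r_{ij}\ge-2.82\;\theta(m_j-2.5\,m_t)\,\ln(m_j/m_i). \label{rX}
\end{equation}

Next choose $M_0$ between 10 and 160 GeV, put $x=\ln(m/M_0)$, and let a prime
denote $d/dl$. The terms $l^4$ and $e^l$ in (\ref{F}) are convex. Taylor's
formula therefore gives
\[
 F(m)-F(M_0)-F'(M_0)\,x\;\ge\;
 x^2\left[9.656-0.9\int_0^1\!du\,(1-u)\,e^{2(l_0+ux)}\right].
\]
The subtracted term grows with both $M_0$ and $m$. At $M_0=160$ GeV and
$m=1$ TeV it equals $5.90$, so the bracket always exceeds $3.7$. Using
$\sum_iw_ix_i^2\ge\sum_{i<j}w_iw_j(x_i^2+x_j^2)$, we obtain
\[
 X\ge F(M_0)+F'(M_0)\ln\frac{\overline M}{M_0}
   +\sum_{i<j}w_iw_j\left[3.7\,(x_i^2+x_j^2)+r_{ij}\right].
\]
Each bracket in the sum is non-negative. For $m_j\le2.5\,m_t$ this follows at
once from (\ref{rX}). Otherwise $x_j>0.99$, so that
$3.7x_j^2-2.82x_j>0.83$, while $3.7x_i^2+2.82x_i>-0.54$ for any $x_i$. Since
$F'>0$ in the range of $M_0$, the choice $M_0=\min(\overline M,160\gv)$ proves
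(\ref{jensen}).

Every spectrum with $\overline M>147$ GeV thus predicts $X>28.4$ and is
excluded by (\ref{Xexp}):
\begin{equation}
 \min_i m_i\;\le\;\overline M\;<\;147\gv\qquad(95\%\ {\rm C.L.}). \label{bound}
\end{equation}
The bound does not depend on the number of singlets. It cannot be lowered with
the same test, because the standard model is one of the models considered.

The recent $O(\alpha^2\alpha_s)$ correction raises $M_W$ by 3.14 MeV
\cite{dfgu}. It is known so far at one Higgs mass only and is not contained in
(\ref{bound}). Adding it as a constant moves the limit to 153 GeV, which is still
covered by (\ref{jensen}). Eq.\ (\ref{main}) applies to this order as well, so
its mass dependence can be inserted once it is available.

\paragraph{\it Further Higgs bosons:}
Suppose that the observed boson is the lightest state. Then (\ref{bound})
becomes
\[
 \sum_jw_j\ln(m_j/m_h)<0.16 .
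\]
A stronger statement follows directly from (\ref{main}), (\ref{Xexp}) and
(\ref{rX}):
\begin{equation}
 \sum_jw_jH(m_j)<12.2, \label{H}
\end{equation}
\[
 H(m)=F(m)-F(m_h)-2.82\;\theta(m-2.5\,m_t)\ln(m/m_h).
\]
The function $H$ is non-negative above $m_h$. For each mass $M$ in table 2 one
has $H(m)\ge H(M)$ on $M\le m\le1$ TeV. The total weight of all states at or
above $M$ is therefore less than $12.2/H(M)$. For a single singlet this weight
is the squared sine of the mixing angle.

\begin{table}[htb]\centering
\caption{Upper limits (95\% C.L.) on the total weight of the scalars with masses
from $M$ to 1 TeV, if none is lighter than $m_h$.}
\medskip
\begin{tabular}{c|ccccc}
\hline\hline
$M$ (GeV) & 200 & 300 & 500 & 700 & 1000\\
\hline
$H(M)$ & 36.8 & 71.5 & 113.8 & 143.2 & 171.3\\
weight & 0.33 & 0.17 & 0.11 & 0.085 & 0.071\\
\hline\hline
\end{tabular}
\end{table}

\section{Conclusions}

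For any number of singlets mixing with the Higgs field, $M_W$ and $s_\ell^2$ are
now determined at order $\alpha^2\alpha_s^k$ by standard model results and by the
integral (\ref{rij}), for all terms with closed fermion loops. At this accuracy
the indirect upper limit on the Higgs mass does not require a single Higgs
boson. It holds unchanged for the geometric mean of the spectrum, which is below
147 GeV, or 153 GeV with the latest three-loop shift of $M_W$. Unlike $m_h$, this
mean has not been measured directly.

The gain lies in the perturbative order and in the class of models. The error
of the standard model fit itself is not reduced; it is dominated by the
measurements. The window from 10 GeV to 1 TeV comes from the available fit
formulae and does not restrict Eq.\ (\ref{main}). The bosonic two-loop terms
remain to be calculated, so the numerical limits should not be applied to large
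scalar self-couplings. Additional doublets and other new particles with
electroweak charges are not covered.

\begin{thebibliography}{99}
\bibitem{hollik} W. Hollik, \emph{Higgs mass prediction}, hep-ph/9608325
\bibitem{gfitter} Y. Fischer et al.\ (Gfitter Group), arXiv:2607.09861
\bibitem{fhww} S. Bauberger, G. Weiglein, hep-ph/9707510;
 A. Freitas, W. Hollik, W. Walter, G. Weiglein,
 \emph{Phys.\ Lett.} {\bf B 495} (2000) 338;
 \emph{Nucl.\ Phys.} {\bf B 632} (2002) 189
\bibitem{mw} M. Awramik, M. Czakon, A. Freitas, G. Weiglein,
 \emph{Phys.\ Rev.} {\bf D 69} (2004) 053006; we use the updated arXiv version
 of hep-ph/0311148
\bibitem{seff} M. Awramik, M. Czakon, A. Freitas, G. Weiglein,
 \emph{Phys.\ Rev.\ Lett.} {\bf 93} (2004) 201805, hep-ph/0407317
\bibitem{dfgru} I. Dubovyk, A. Freitas, J. Gluza, T. Riemann, J. Usovitsch,
 \emph{JHEP} {\bf 08} (2019) 113, arXiv:1906.08815
\bibitem{dfgu} I. Dubovyk, A. Freitas, J. Gluza, J. Usovitsch, arXiv:2603.06571
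\bibitem{dawson} S. Dawson, W. Yan, \emph{Phys.\ Rev.} {\bf D 79} (2009) 095002
\bibitem{lvr} D. L\'opez-Val, T. Robens,
 \emph{Phys.\ Rev.} {\bf D 90} (2014) 114018, arXiv:1406.1043
\bibitem{gunion} J.R. Espinosa, J.F. Gunion,
 \emph{Phys.\ Rev.\ Lett.} {\bf 82} (1999) 1084;
 J.F. Gunion, hep-ph/0106154;
 J.F. Gunion, H.E. Haber, R. Van Kooten, hep-ph/0301023
\bibitem{dss} S. Dittmaier, S. Schuhmacher, M. Stahlhofen, arXiv:2604.01125
\bibitem{hms} U. Haisch, S. Martellini, B.A. Stefanek, arXiv:2611.15807
\bibitem{dr} For this treatment of vacuum expectation values see
 S. Dittmaier, H. Rzehak, arXiv:2206.01479
\bibitem{mixing} S. Kanemura, Y. Okada, E. Senaha, C.-P. Yuan,
 \emph{Phys.\ Rev.} {\bf D 70} (2004) 115002;
 A. Denner, S. Dittmaier, J.-N. Lang, arXiv:1808.03466
\bibitem{oneloop} A. Sirlin, \emph{Phys.\ Rev.} {\bf D 22} (1980) 971;
 W.J. Marciano, A. Sirlin, \emph{Phys.\ Rev.} {\bf D 22} (1980) 2695;
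 A. Denner, \emph{Fortsch.\ Phys.} {\bf 41} (1993) 307
\bibitem{jmt} E.E. Jenkins, A.V. Manohar, M. Trott,
 \emph{JHEP} {\bf 01} (2014) 035, arXiv:1310.4838
\end{thebibliography}

\end{document}
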